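\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Hi}{H_{\rm inf}}
\newcommand{\Trh}{T_{\rm reh}}
\newcommand{\Grh}{\Gamma_{\rm reh}}
\newcommand{\DO}{\Delta_{\rm Ohm}}
\newcommand{\UX}{U(1)$_{L_\mu-L_\tau}$}

\title{Helicity Growth to Baryons: The Electric Discharge of $L_\mu-L_\tau$ Gauge Fields and Same-Sign Baryon and Lepton Asymmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Helical \UX\ fields from axion inflation can generate the baryon asymmetry before the sphaleron freeze-out and a much larger lepton asymmetry after it. Kamada, Uchida and Wu recently found that the two have opposite signs, so that the positive lepton asymmetry which lowers the helium abundance cannot accompany the observed baryons. We show that this conclusion changes when the inflationary electric field is kept. The helicity continues to grow while the plasma screens this field, and the gain is of the same order in the inverse conductivity as the later Ohmic loss. We solve the linear Maxwell equations for an arbitrary conductivity history, with an explicit bound on the remainder, and obtain the baryon yield in closed form. For any nondecreasing conductivity that screens the field quickly, the two asymmetries have the same sign if the reheating temperature is below about $20$~TeV. A finite reheating rate widens this range. At the benchmark coupling $3\times10^{-4}$, reheating within $0.1$--$3\%$ of a Hubble time gives the observed baryon asymmetry together with a lepton-to-entropy ratio $+(3\text{--}10)\times10^{-4}$. Under the constraints used in the earlier analysis, the new branch reaches an inflationary Hubble scale fifty times below the lower bound found there. An estimate of the baryon inhomogeneity, compared with a stricter deuterium bound, favors the part of the branch with reheating temperatures near $150$~TeV.
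\end{abstract}

\section{Introduction}

The baryon-to-entropy ratio of the Universe, $\eta_B^{\rm obs}\simeq8.6\times10^{-11}$~\cite{Planck}, has no known explanation in the Standard Model (SM). Axion inflation offers one. A rolling pseudoscalar amplifies one polarization of a U(1) gauge field~\cite{AnberSorbo}, and the chiral anomaly turns any change of the resulting magnetic helicity into fermion number. This idea has been developed for hypercharge~\cite{AnberSabancilar,KamadaLong,Jimenez,DomckeMukaida} and for gauged $B-L$~\cite{Fukuda}.

The \UX\ version can produce two asymmetries of very different size. Wu, Hu and Kamada~\cite{WHK} showed that a large helicity can be stored if the charged leptons and neutrinos are heavy during inflation. Its decay after the sphaleron freeze-out gives a lepton-to-entropy ratio $\eta_L\sim10^{-3}$, which lowers the primordial helium abundance if it is positive. Kamada, Uchida and Wu~\cite{KUW} then showed that the small part of the helicity which dissipates earlier can account for $\eta_B^{\rm obs}$. They found, however, that $\eta_B$ and $\eta_L$ have opposite signs. The observed baryons then come with an excess of helium, which for the gauge coupling $3\times10^{-4}$ requires an inflationary Hubble parameter $\Hi>3.2\times10^{-8}$~GeV. A positive $\eta_L$ would need a separate source of baryons.

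The sign relation holds because the helicity only decreases in their treatment. That treatment uses magnetohydrodynamics (MHD), in which the displacement current is dropped. This is normally justified when the conductivity $\sigma_X$ is much larger than $\Hi$~\cite{Fukuda}, since the relative error in the helicity is of order $\Hi/\sigma_X$. In the present scenario, however, the baryon asymmetry is itself an effect of order $1/\sigma_X$. Moreover, the discarded electric field carries more than $99\%$ of the gauge-field energy at the end of inflation, and it is oriented so that the helicity is growing.

The onset of conductivity has been studied in the context of magnetogenesis~\cite{Giovannini,FujitaDurrer,Brandenburg,Gap}. Kobayashi and Sloth~\cite{KobayashiSloth} pointed out that a dominant electric field keeps inducing a magnetic field until it is screened, and Fujita and Durrer~\cite{FujitaDurrer} followed how a rising conductivity stops the growth of a helical mode. We use the same physics. To our knowledge, the anomalous charge produced during the screening has not been included in this baryogenesis scenario.

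In this work, we keep the model and the initial state of Ref.~\cite{KUW} and restore the displacement current. Our main result is
\begin{equation}
 \frac{\eta_B}{\eta_L}=C_{\rm sph}\,\frac{\Hi}{\sigma_X}
 \left[\,3\kappa-\frac{100}{11\xi^2}\left(\frac{\Trh}{T_B}-1\right)\right].
 \label{eq:main}
\end{equation}
Here $C_{\rm sph}$ is the sphaleron conversion factor, $T_B$ is the baryon freeze-out temperature, $\Trh$ is the reheating temperature, and $\xi\simeq20$ is the instability parameter. The number $\kappa\geq1$ is the screening time in units of $1/\sigma_X$. The second term is the Ohmic loss of Ref.~\cite{KUW}, now averaged over the full spectrum. The first term is new. It opens a second branch of solutions to $\eta_B=\eta_B^{\rm obs}$, on which $\eta_L$ is large and positive.

Section~\ref{sec:inflation} derives the initial data for the electric and magnetic fields. In Sec.~\ref{sec:baryo}, we derive Eq.~\eqref{eq:main}, compute $\kappa$, determine the new branch, and estimate the neglected effects. Section~\ref{sec:discussion} summarizes the results and their limitations.

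\section{\texorpdfstring{\UX}{U(1)} electric and magnetic fields from slow-roll axion inflation}
\label{sec:inflation}

In this section, we compute the spectral moments that the later evolution requires and state our assumptions about the end of inflation.

\subsection{Gauge field generation and spectral moments}

The inflaton $\phi$ couples to the gauge field $X_\mu$ through $-\frac14g_{\phi XX}\phi X_{\mu\nu}\tilde X^{\mu\nu}$. We take $\Hi$ and $\xi\equiv|g_{\phi XX}\dot\phi|/(2\Hi)$ to be constant. Inflation ends at conformal time $\tau=0$, where the scale factor is $a=1$. A prime denotes $\partial_\tau$, and all fields are comoving, with $\vec E=-\vec X'$ and $\vec B=\nabla\times\vec X$.

The amplified polarization obeys $X_k''+k(k-2\xi a\Hi)X_k=0$. For $k\ll2\xi a\Hi$, the Bunch--Davies solution is, up to a constant phase~\cite{AnberSorbo,BNP},
\begin{equation}
 X_k=\sqrt{\frac{2}{\pi a\Hi}}\;e^{\pi\xi}K_1(z)\,,\qquad z\equiv\sqrt{\frac{8\xi k}{a\Hi}}\,.
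 \label{eq:mode}
\end{equation}
The term dropped from the mode equation has relative size $z^2/(16\xi^2)$. The moments below therefore have relative errors $O(\xi^{-2})$.

The helicity density is $h\equiv\langle\vec X\cdot\vec B\rangle=\pm\int dk\,k^3X_k^2/(2\pi^2)$, with the sign set by that of $g_{\phi XX}\dot\phi$. We write $h_0=h(0)$ and use a bar for the average over the initial helicity spectrum,
\begin{equation}
 \overline F\equiv\frac{\int_0^\infty dz\,z^7K_1^2(z)\,F}{\int_0^\infty dz\,z^7K_1^2(z)}\,,\qquad k=\frac{\Hi z^2}{8\xi}\,.
\end{equation}
At fixed $k$ we have $X_k\propto zK_1(z)$, and $d(zK_1)/dz=-zK_0$. Each mode thus leaves inflation with a positive growth rate,
\begin{equation}
 \gamma_k\equiv\frac{X_k'(0)}{X_k(0)}=\frac{\Hi}{2}\,\frac{zK_0(z)}{K_1(z)}\,.
\end{equation}
The standard integral~\cite{GR}
\begin{equation}
 \int_0^\infty dz\,z^nK_\nu^2(z)=\frac{2^{n-2}}{n!}\,
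 \Gamma\!\left(\tfrac{n+1}{2}+\nu\right)\Gamma\!\left(\tfrac{n+1}{2}\right)^{2}\Gamma\!\left(\tfrac{n+1}{2}-\nu\right)
\end{equation}
gives $\int dz\,z^7K_1^2=384/35$, and
\begin{gather}
 |h_0|=\frac{3}{560\pi^3}\frac{e^{2\pi\xi}}{\xi^4}\Hi^3\,,\qquad
 \langle\vec B_0^2\rangle=\overline k\,|h_0|\,,\qquad
 \langle\vec E_0^2\rangle=\overline{\gamma^2/k}\,|h_0|=\frac32\,\xi\Hi|h_0|\,,
 \label{eq:amplitudes}\\
 \overline k=\frac{5\Hi}{3\xi}\,,\qquad
 \overline{k^2}=\frac{50\Hi^2}{11\xi^2}\,,\qquad
 \overline{k^4}=\frac{14700\Hi^4}{143\,\xi^4}\,,\qquad
 \overline{\gamma^2}=\frac83\Hi^2\,.
 \label{eq:moments}
\end{gather}
The amplitudes agree within $5\%$ with the fits~\cite{Jimenez} used in Ref.~\cite{KUW}. The ratio of electric to magnetic energy is $9\xi^2/10$.

Since $\sqrt k\,X_k$ depends only on $k/(a\Hi)$, the comoving helicity grows as $a^3$ during inflation. Hence
\begin{equation}
 h'(0)=-2\langle\vec E_0\cdot\vec B_0\rangle=2\overline\gamma\,h_0=3\Hi h_0\,.
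 \label{eq:hprime}
\end{equation}

\subsection{Initial conditions for leptogenesis}
\label{sec:initial}

We adopt the following setup from Refs.~\cite{WHK,KUW}.
\begin{enumerate}
\item[(i)] The Schwinger effect is suppressed during inflation, and all fermion asymmetries vanish at $\tau=0$.
\item[(ii)] For $\tau>0$ the inflaton no longer drives the gauge field, the leptons are light, and the anomaly equation holds.
\item[(iii)] Reheating takes much less than a Hubble time.
\item[(iv)] The gauge symmetry breaks after the sphaleron freeze-out, and the remaining helicity is then fully converted into lepton number.
\end{enumerate}
By (iii), the background after inflation is
\begin{equation}
 a=1+\Hi\tau=\frac{\Trh}{T}\,,\qquad \Hi=\frac{\Trh^2}{M_0}\,,\qquad
 M_0\equiv\sqrt{\frac{90}{\pi^2g_*}}\,M_{\rm Pl}=7.12\times10^{17}\ {\rm GeV}\,,
 \label{eq:background}
\end{equation}
with $g_*=106.75$. The entropy and energy densities at reheating are $s=2\pi^2g_*\Trh^3/45$ and $\rho=3\Trh s/4$.

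Let $g_X$ be the gauge coupling. In the convention of Ref.~\cite{KUW}, the anomaly conserves $n_{B-L}+g_X^2h/(4\pi^2)$. Therefore
\begin{equation}
 \eta_{B-L}(\tau)=\eta_L\,\Delta(\tau)\,,\qquad
 \Delta(\tau)\equiv\frac{h(\tau)}{h_0}-1\,,\qquad
 \eta_L\equiv-\frac{g_X^2h_0}{4\pi^2s}\,.
 \label{eq:anomaly}
\end{equation}
By (iv), $\Delta$ finally reaches $-1$, so $\eta_L$ is the final lepton asymmetry up to the negligible $\eta_B$. It equals $-2\eta_H$ in the notation of Ref.~\cite{KUW}. The sign of $\eta_B/\eta_L$ is the sign of $\Delta$ at the sphaleron freeze-out, independently of conventions.

Equation~\eqref{eq:amplitudes} fixes $\xi$ and the electric energy fraction $\delta_F$ in terms of $\eta_L$ and $\Trh$:
\begin{equation}
 |\eta_L|=9.35\times10^{-8}\,g_X^2\,\frac{e^{2\pi\xi}}{\xi^4}\left(\frac{\Trh}{M_0}\right)^3,\qquad
 \delta_F\equiv\frac{\langle\vec E_0^2\rangle}{2\rho}=\frac{4\pi^2\xi|\eta_L|}{g_X^2}\frac{\Trh}{M_0}\,.
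 \label{eq:xi}
\end{equation}

\section{Baryogenesis from the electric discharge and the helicity decay}
\label{sec:baryo}

We first compute $\Delta(\tau)$ for a given conductivity history (Sec.~\ref{sec:evolution}) and evaluate the screening time (Sec.~\ref{sec:discharge}). We then obtain the baryon yield (Sec.~\ref{sec:transport}) and the parameter space (Sec.~\ref{sec:parameter}). The neglected effects are estimated in Sec.~\ref{sec:checks}.

\subsection{Evolution of the helicity with the displacement current}
\label{sec:evolution}

After inflation the fields obey
\begin{equation}
 \vec E'=\nabla\times\vec B-\vec J\,,\qquad \vec B'=-\nabla\times\vec E\,,\qquad
 \vec J=\sigma(\tau)\,(\vec E+\vec v\times\vec B)+k_5\vec B\,.
 \label{eq:maxwell}
\end{equation}
Here $\vec v$ is the fluid velocity and $k_5\vec B$ is the current of the chiral magnetic effect (CME). The comoving conductivity $\sigma(\tau)$ rises from zero to
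\begin{equation}
 \sigma_X=c_\sigma\,g_X^2\,\Trh\,.
\end{equation}
Reference~\cite{KUW} uses the Drude value $c_\sigma=g'^{-4}\simeq67$, where $g'=0.35$ is the hypercharge coupling. In terms of the diffusion constants of the right- and left-handed leptons, the Einstein relation gives $c_\sigma=T(2D_R+4D_L)/6$. The leading-log values, $D_R\simeq900/T$ and $D_L\simeq250/T$ from Eqs.~(1.29) and (1.30) of Ref.~\cite{AMY}, give $c_\sigma\simeq470$. Neither value is precise, so we keep $c_\sigma$ as a constant parameter in this range.

Differentiating $h'=-2\langle\vec E\cdot\vec B\rangle$ and using Eq.~\eqref{eq:maxwell}, we find
\begin{equation}
 h''+\sigma h'=-2\langle\vec B\cdot\nabla\times\vec B\rangle+2\langle\vec E\cdot\nabla\times\vec E\rangle+2\langle k_5\vec B^2\rangle\,.
 \label{eq:telegraph}
\end{equation}
An identity of this type belongs to the gradient-expansion hierarchy used during inflation~\cite{Gorbar}. The MHD equation of Ref.~\cite{KUW} follows on dropping $h''$ and the electric term. That step lowers the order of the equation, and the initial condition~\eqref{eq:hprime} is lost.

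From now on we set $\vec v=0$ and $k_5=0$. Section~\ref{sec:checks} estimates the error.

\subsubsection{Solution for an arbitrary conductivity history}

The ratio $f_k(\tau)=X_k(\tau)/X_k(0)$ determines the helicity through $1+\Delta=\overline{f^2}$. It satisfies
\begin{equation}
 f''+\sigma(\tau)f'+k^2f=0\,,\qquad f(0)=1\,,\qquad f'(0)=\gamma_k\,.
 \label{eq:f}
\end{equation}
For any $\sigma(\tau)\geq0$, define
\begin{equation}
 G(\tau,t)=\int_t^\tau dt'\exp\left(-\int_t^{t'}\sigma\right),\qquad
 \tau_E(\tau)=G(\tau,0)\,,\qquad
 \ell^2(\tau)=\int_0^\tau dt\,G(\tau,t)\,.
 \label{eq:G}
\end{equation}
The function $\tau_E$ tends to the lifetime of the electric field, and $\ell$ is the magnetic diffusion length. Both are nondecreasing. We now show that
\begin{equation}
 \Delta=\Delta_E-\DO+R\,,\qquad
 \Delta_E\equiv3\Hi\tau_E\,,\qquad
 \DO\equiv2\overline{k^2}\,\ell^2\,,
 \label{eq:Delta}
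\end{equation}
where the remainder obeys
\begin{equation}
 |R|\leq2\Delta_E^2+8\DO^2\,.
 \label{eq:R}
\end{equation}

Every solution of the differential equation in~\eqref{eq:f} satisfies
\begin{gather}
 f(\tau)=f(0)+f'(0)\,\tau_E(\tau)-k^2\int_0^\tau dt\,G(\tau,t)f(t)\,,
 \label{eq:volterra}\\
 (f'^2+k^2f^2)'=-2\sigma f'^2\leq0\,.
 \label{eq:energy}
\end{gather}
Write $f=u+\gamma_kw$, where $u$ and $w$ are the solutions with $u(0)=w'(0)=1$ and $u'(0)=w(0)=0$.

Equation~\eqref{eq:energy} gives $|u|\leq1$, and Eq.~\eqref{eq:volterra} then gives $|u-1|\leq k^2\ell^2$. The solution $w$ is nonnegative until the first zero $\tau_1$ of $w'$, so Eq.~\eqref{eq:volterra} gives $0\leq w\leq\tau_E$ up to that time. If $\tau_1$ is finite, Eq.~\eqref{eq:energy} gives $|w|\leq w(\tau_1)\leq\tau_E(\tau_1)$ afterwards. Hence $|w|\leq\tau_E$ at all times.

Now fix $\tau$ and set $x=\gamma_k\tau_E(\tau)$ and $y=k^2\ell^2(\tau)$. The bounds above imply $|f(t)-1|\leq x+y$ for all $t\leq\tau$. Inserting this into Eq.~\eqref{eq:volterra} gives $|f(\tau)-1-x+y|\leq y(x+y)$. Since $f^2-1=2(f-1)+(f-1)^2$, it follows that
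\begin{equation}
 |f^2-1-2x+2y|\leq2y(x+y)+(x+y)^2\leq6(x^2+y^2)\,.
\end{equation}
This holds for every $k$, so we may average it over the spectrum. Equation~\eqref{eq:hprime} gives $2\overline x=\Delta_E$, and $2\overline y=\DO$ by definition. Equation~\eqref{eq:moments} gives $6\overline{x^2}=\frac{16}{9}\Delta_E^2$. It also gives $\overline{k^4}<5(\overline{k^2})^2$, so that $6\overline{y^2}\leq\frac{15}{2}\DO^2$. This proves Eqs.~\eqref{eq:Delta} and~\eqref{eq:R}.

At the benchmark points below, $\Delta_E$ and $\DO$ are less than $2\times10^{-6}$, and $R$ is negligible.

\subsubsection{Sign of the helicity change}

Suppose now that $\sigma(\tau)$ is nondecreasing and does not exceed $\sigma_X$. Then $\int_t^{t+r}\sigma\geq\int_0^r\sigma$, which implies $G(\tau,t)\leq\tau_E(\tau)$ and $\ell^2\leq\tau\tau_E$. Therefore
\begin{equation}
 \DO\leq\frac{\tau}{\tau_*}\,\Delta_E\,,\qquad
 \tau_*\equiv\frac{3\Hi}{2\overline{k^2}}=\frac{33\,\xi^2}{100\,\Hi}\,.
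\end{equation}
For $\tau\leq\tau_*$, Eqs.~\eqref{eq:G}--\eqref{eq:R} give
\begin{equation}
 \Delta\geq\Delta_E\left(1-\frac{\tau}{\tau_*}-10\Delta_E\right),\qquad
 \Delta_E\geq\frac{3\Hi}{\sigma_X}\left(1-e^{-\sigma_X\tau}\right).
 \label{eq:sign}
\end{equation}
Whenever the screening is fast, $\Delta_E\ll1$, the helicity stays above its initial value at least until $\tau\simeq\tau_*$. By then the Universe has expanded by a factor $1+0.33\xi^2$, which is more than a hundred. This conclusion does not depend on $c_\sigma$ or on the shape of $\sigma(\tau)$.

\subsection{Duration of the electric discharge}
\label{sec:discharge}

After the electric field has decayed, we write
\begin{equation}
 \Delta_E=3\kappa\,\frac{\Hi}{\sigma_X}\,.
 \label{eq:kappa}
\end{equation}

\paragraph{Sudden onset.}
If $\sigma=\sigma_X$ for all $\tau>0$, then $\kappa=1$ and $\ell^2=\tau/\sigma_X-1/\sigma_X^2$ at late times. By Eq.~\eqref{eq:sign}, this is the smallest possible gain.

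\paragraph{Finite reheating rate.}
We are interested in $\sigma_X/\Hi\gtrsim10^7$. Reheating can then be instantaneous for the expansion and still slow for the electric field. Let the energy of the inflaton sector pass into a thermal plasma at a rate $\Grh$, with $\Hi\ll\Grh\ll\sigma_X$. The plasma energy density is $\rho(1-e^{-\Grh\tau})$, so
\begin{equation}
 \sigma(\tau)=\sigma_X\left(1-e^{-\Grh\tau}\right)^{1/4}.
 \label{eq:ramp}
\end{equation}
The discharge takes place while $\Grh\tau\ll1$, where $\int_0^\tau\sigma=\frac45\sigma_X\Grh^{1/4}\tau^{5/4}$. Equation~\eqref{eq:G} then gives $\kappa=\kappa_0$, with
\begin{equation}
 \kappa_0=\Gamma\!\left(\tfrac95\right)\left(\frac54\right)^{4/5}\left(\frac{\sigma_X}{\Grh}\right)^{1/5}
 =1.113\left(\frac{\sigma_X}{\Grh}\right)^{1/5}.
 \label{eq:kappa0}
\end{equation}
The relative error is of order $\Grh\tau_E=1.71/\kappa_0^4$.

The Ohmic term is insensitive to this stage. From $\sigma\leq\sigma_X$ and $G(\tau,t)\leq1/\sigma(t)$ we obtain
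\begin{equation}
 \tau-\sigma_X^{-1}\leq\sigma_X\ell^2\leq\tau+\Grh^{-1}\,,
 \label{eq:ell}
\end{equation}
where we used $\int_0^\infty dt\,[(1-e^{-t})^{-1/4}-1]=3\ln2-\pi/2<1$.

\paragraph{Joule heating.}
The plasma is still dilute during the discharge. The energy released by the electric field can therefore raise the conductivity, by a different amount at each point. We can include this because the discharge is local: the gradient terms in Eq.~\eqref{eq:maxwell} give relative corrections of order $\Hi\tau_E$.

At each point, $\vec B=\vec B_0$ and $\vec E=\vec E_0e^{-S}$. Energy conservation gives
\begin{equation}
 S'=\sigma=\sigma_X\left[\Grh\tau+\delta\,(1-e^{-2S})\right]^{1/4},\qquad
 S(0)=0\,,\qquad \delta\equiv\frac{\vec E_0^2}{2\rho}\,.
 \label{eq:S}
\end{equation}
The local lifetime $\tau_E(\delta)=\int_0^\infty d\tau\,e^{-S}$ depends only on $|\vec E_0|$, and the helicity gain is $-2\langle\tau_E\,\vec E_0\cdot\vec B_0\rangle$. The initial fields are jointly Gaussian and isotropic. The mean of $\vec B_0$ at fixed $\vec E_0$ is therefore $\vec E_0\langle\vec E_0\cdot\vec B_0\rangle/\langle\vec E_0^2\rangle$. Using Eq.~\eqref{eq:hprime}, we recover Eq.~\eqref{eq:kappa} with
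\begin{equation}
 \kappa=\sigma_X\frac{\langle\delta\,\tau_E(\delta)\rangle}{\langle\delta\rangle}\,.
 \label{eq:kappaavg}
\end{equation}
In particular, the gain remains positive.

To bound $\kappa$ from below, set $Y=S^{4/5}$. The function $(1-e^{-2S})/S^{4/5}$ has its maximum, $1.195$, at $S=0.215$. Equation~\eqref{eq:S} thus implies
\begin{equation}
 Y'\leq\tfrac45\sigma_X\left(\Grh\tau/Y+1.2\,\delta\right)^{1/4}.
\end{equation}
Let $\nu$ be the positive root of $\nu=\frac45\sigma_X(\Grh/\nu+1.2\,\delta)^{1/4}$. Wherever $Y>\nu\tau$ we would have $Y'<\nu$. Since $Y(0)=0$, it follows that $Y\leq\nu\tau$ always, and $\tau_E\geq\Gamma(9/5)/\nu$.

Let $\nu_0$ be the root for $\delta=0$, so that $\kappa_0=\sigma_X\Gamma(9/5)/\nu_0$. From $\nu\geq\nu_0$ we get $\nu^4\leq\nu_0^4+1.2\,\delta\,(4\sigma_X/5)^4$, and hence
\begin{equation}
 \sigma_X\tau_E\geq\left(\kappa_0^{-4}+0.66\,\delta\right)^{-1/4}.
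\end{equation}
The right side is convex in $\delta$. By Jensen's inequality, we may replace $\delta$ in the average~\eqref{eq:kappaavg} by its weighted mean, $\langle\delta^2\rangle/\langle\delta\rangle=\frac53\delta_F$.

For the upper bounds, dropping $\delta$ in Eq.~\eqref{eq:S} gives $\kappa\leq\kappa_0$. Alternatively, with $r=e^{-S}$ we have $\tau_E=\int_0^1dr/\sigma$, and dropping $\Grh\tau$ gives
\begin{equation}
 \sigma_X\tau_E\leq\delta^{-1/4}\int_0^1\frac{dr}{(1-r^2)^{1/4}}=1.198\,\delta^{-1/4}\,.
\end{equation}
The Gaussian average is $\langle\delta^{3/4}\rangle=(2\delta_F/3)^{3/4}\,\Gamma(9/4)/\Gamma(3/2)=0.943\,\delta_F^{3/4}$. Altogether,
\begin{equation}
 \left(\kappa_0^{-4}+1.1\,\delta_F\right)^{-1/4}\leq\kappa\leq
 \min\left\{\kappa_0\,,\ 1.131\,\delta_F^{-1/4}\right\}.
 \label{eq:kappabounds}
\end{equation}
Equation~\eqref{eq:kappa0} is thus accurate when $\delta_F\kappa_0^4\ll1$. For slower reheating, $\kappa$ saturates near $\delta_F^{-1/4}$.

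\subsection{Transport from leptons to baryons}
\label{sec:transport}

All SM interactions conserve $B-L$, so the charge produced in the discharge survives however the other charges are redistributed. For its conversion we use the results of Ref.~\cite{Benso}. The final baryon number is given by its equilibrium value at $T_B=138.2$~GeV, with the conversion factor $C_{\rm sph}=0.3328$. Flavor corrections are suppressed by the squared lepton Yukawa couplings. The freeze-out lasts only about one percent of a Hubble time, so we evaluate the slowly varying $B-L$ at $T_B$ as well:
\begin{equation}
 \eta_B=C_{\rm sph}\,\eta_L\,\Delta(\tau_B)\,,\qquad \Hi\tau_B=\frac{\Trh}{T_B}-1\,.
\end{equation}
Substituting Eqs.~\eqref{eq:moments}, \eqref{eq:Delta} and~\eqref{eq:kappa}, with $\ell^2\simeq\tau_B/\sigma_X$ from Eq.~\eqref{eq:ell}, gives Eq.~\eqref{eq:main}. It applies as long as $\Delta_E,\DO\ll1$. An equivalent form is
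\begin{equation}
 \eta_B=\frac{100\,C_{\rm sph}}{11\,\xi^2}\,
 \frac{\Trh\,(T_*-\Trh)}{c_\sigma g_X^2M_0T_B}\;\eta_L\,,\qquad
 T_*\equiv T_B\left(1+\frac{33}{100}\,\kappa\,\xi^2\right).
 \label{eq:yield}
\end{equation}
The two asymmetries have the same sign for $\Trh<T_*$ and opposite signs for $\Trh>T_*$. For $\xi=21$ we have $T_*\simeq20\,\kappa$~TeV. By Eq.~\eqref{eq:sign}, the value for $\kappa=1$ is a lower bound for all nondecreasing conductivity histories.

As a check, consider the endpoint of the contour in Ref.~\cite{KUW}. It has $g_X=3\times10^{-4}$, $c_\sigma=67$, $\Hi=3.2\times10^{-8}$~GeV and $\eta_L=-4.4\times10^{-4}$, so that $\xi=19.8$. We omit the discharge and use the inputs of that work: a single wave number $k=2\pi\Hi/(3.7\xi)$, the conversion factor $28/79$, and freeze-out at $140$~GeV. The result is $\eta_B=8.7\times10^{-11}$, in agreement with their numerical solution.

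Our treatment changes this in two ways. The spectral average increases the Ohmic term by a factor $1.58$, so that the bracket in Eq.~\eqref{eq:main} becomes $3\kappa-25.4$. The discharge then reverses the sign of $\eta_B$ if $\kappa>8.5$. By Eq.~\eqref{eq:kappa0}, this happens as soon as reheating takes more than about $10^{-3}$ Hubble times.

\subsection{Parameter space for the observed baryon asymmetry}
\label{sec:parameter}

Setting $\eta_B=\eta_B^{\rm obs}$ in Eq.~\eqref{eq:yield} gives the contour
\begin{equation}
 \eta_L=\eta_L^{\rm min}\,\frac{T_*^2}{4\Trh(T_*-\Trh)}\,,
 \label{eq:contour}
\end{equation}
where
\begin{equation}
 \eta_L^{\rm min}=\frac{11\xi^2}{25}\frac{\eta_B^{\rm obs}}{C_{\rm sph}}\frac{c_\sigma g_X^2M_0T_B}{T_*^2}
 \simeq\frac{0.08}{\kappa^2}\left(\frac{20}{\xi}\right)^2\left(\frac{c_\sigma}{67}\right)\left(\frac{g_X}{3\times10^{-4}}\right)^2.
 \label{eq:min}
\end{equation}
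The parameter $\xi$ varies only logarithmically along it.

For $\Trh\gg T_*$, Eq.~\eqref{eq:contour} is the branch $\eta_L\propto-1/\Hi$ of Ref.~\cite{KUW}. For $\Trh<T_*$, it is a new branch with positive $\eta_L$. At fixed $\kappa$ and $\xi$, each $\eta_L>\eta_L^{\rm min}$ is obtained at two temperatures,
\begin{equation}
 \Trh=\frac{T_*}{2}\left(1\pm\sqrt{1-\eta_L^{\rm min}/\eta_L}\right).
\end{equation}
For $\eta_L=10^{-3}$ and $c_\sigma=67$, a sudden onset requires $g_X\lesssim3.6\times10^{-5}$. The benchmark coupling $g_X=3\times10^{-4}$ requires $\kappa\gtrsim9$.

The branch is also bounded from above. Combining $\Trh<T_*$ with $\kappa\leq1.131\,\delta_F^{-1/4}$ and Eq.~\eqref{eq:xi} gives
\begin{equation}
 \Hi\lesssim2.4\times10^{-7}\ {\rm GeV}\left(\frac{g_X}{3\times10^{-4}}\right)^{4/5}\left(\frac{10^{-3}}{\eta_L}\right)^{2/5},
\end{equation}
independently of $\Grh$ and $c_\sigma$.

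Table~\ref{tab:points} lists five points on the new branch. For A--D we choose $(g_X,c_\sigma,\eta_L,\Trh)$. We then obtain $\xi$ from Eq.~\eqref{eq:xi}, the required $\kappa$ from Eq.~\eqref{eq:main}, and $\Grh$ from Eq.~\eqref{eq:kappa0}. At point A, for example, $\Hi/\sigma_X=3.50\times10^{-8}$ and the required helicity gain is $\Delta=8.61\times10^{-7}$. The bracket in Eq.~\eqref{eq:main} must be $3\kappa-25.4=24.6$, so $\kappa=16.7$. Point E has a sudden onset. None of the points relies on a close cancellation, since $\DO/\Delta\leq1.5$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|ccccc}
\hline
 & A & B & C & D & E\\
\hline
$g_X$ & $3\times10^{-4}$ & $3\times10^{-4}$ & $3\times10^{-4}$ & $3\times10^{-4}$ & $10^{-5}$\\
$c_\sigma$ & 67 & 200 & 67 & 67 & 470\\
$\eta_L$ & $+3\times10^{-4}$ & $+10^{-3}$ & $+10^{-3}$ & $+10^{-3}$ & $+10^{-3}$\\
$\Trh$ [TeV] & 150 & 150 & 100 & 20 & 3.3\\
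\hline
$\Hi$ [GeV] & $3.2\times10^{-8}$ & $3.2\times10^{-8}$ & $1.4\times10^{-8}$ & $5.6\times10^{-10}$ & $1.6\times10^{-11}$\\
$\xi$ & 19.7 & 19.9 & 20.1 & 20.9 & 22.9\\
$\kappa$ & 16.7 & 15.7 & 9.1 & 19.5 & 1\\
$\Grh/\Hi$ & 38 & 160 & 1200 & 130 & sudden\\
$\DO/\Delta$ & 1.0 & 1.1 & 1.5 & 0.05 & 0.15\\
$\delta_F$ & $5.5\times10^{-7}$ & $1.8\times10^{-6}$ & $1.2\times10^{-6}$ & $2.6\times10^{-7}$ & $4.2\times10^{-5}$\\
\hline
$\epsilon_E^2$ & 0.01 & 0.25 & 0.002 & 0.01 & $<10^{-6}$\\
$\epsilon_B(d_p)$ & 0.2 & 0.2 & 0.5 & $O(1)$ & $O(1)$\\
\hline
\end{tabular}
\caption{Points with $\eta_B=+\eta_B^{\rm obs}$ and positive $\eta_L$, evaluated from the closed formulas in the text. By Eq.~\eqref{eq:kappabounds}, Joule heating lowers the required $\Grh$ by at most $15\%$. The last two rows are the estimates of Sec.~\ref{sec:checks} for the nonlinear correction to Ohm's law and for the baryon contrast on the proton diffusion scale.}
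\label{tab:points}
\end{table}

All five points satisfy the energy bound $\delta_F<10^{-2}$ imposed in Ref.~\cite{KUW}. For helium we use the relations collected in Ref.~\cite{WHK}. They are $Y_P=0.2471\,(1-0.96\,\mu_{\nu_e}/T)$ and $\mu_{\nu_e}/T\simeq27\,n_{L_e}/s$, with $n_{L_e}/s\simeq\eta_L/3$ after neutrino oscillations. Hence
\begin{equation}
 Y_P\simeq0.2471-2.1\,\eta_L\,.
\end{equation}
Point A gives $Y_P\simeq0.2465$ and the others give $0.2450$. Both values lie within $1\sigma$ of the recent measurement $Y_P=0.2458\pm0.0013$~\cite{LBT}, which is also consistent with $\eta_L=0$. The value $\eta_L=10^{-3}$ also falls in the range $3.0\times10^{-4}\lesssim n_{L_e}/s\lesssim4.6\times10^{-3}$ that Ref.~\cite{WHK} infers from the combined SPT, ACT and Planck data.

Points C and D have the same coupling and conductivity as Ref.~\cite{KUW} and lie below its bound on $\Hi$, point D by a factor of $57$. That bound came from an excess of helium, and it does not apply when $\eta_L$ is positive.

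\subsection{Neglected effects and baryon inhomogeneity}
\label{sec:checks}

We now identify the small parameters that control our approximations. The statements in this subsection are estimates.

\paragraph{Fluid motion.}
The velocity drops out of Eq.~\eqref{eq:telegraph}, so it can affect the helicity only by deforming the fields. The Lorentz force produces speeds up to the Alfv\'en speed, $v_A^2=3\langle\vec B_0^2\rangle/(4\rho)=5\delta_F/(3\xi^2)$. The discharge itself produces smaller speeds, of order $\delta_F$. The fractional deformation before the freeze-out is then at most of order
\begin{equation}
 (\overline{k^2})^{1/2}\,v_A\tau_B=2.8\,\frac{\sqrt{\delta_F}}{\xi^2}\,\Hi\tau_B\,.
\end{equation}
This is about $10^{-2}$ or less at all five points. They lie well inside the frozen regime of Ref.~\cite{KUW}, and no model of turbulence is needed.

\paragraph{Chiral magnetic effect.}
In chemical equilibrium, Ref.~\cite{KUW} finds that the CME washes out the asymmetry at the rate $\frac{554}{711}\cdot6\alpha_X^2\langle\vec B^2\rangle/(\pi^2\Trh^2\sigma_X)$ per unit conformal time, where $\alpha_X=g_X^2/4\pi$. Its integral up to $\tau_B$ is $5.5\,|\eta_L|\,\overline k\tau_B/c_\sigma$. This is at most $5\times10^{-3}$ in Table~\ref{tab:points}.

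\paragraph{Ohm's law during the discharge.}
The discharge occurs at $T\simeq\Trh/\kappa$, which is above $1$~TeV at all five points. The longest collision time is $\tau_c\simeq3D_R\leq9c_\sigma/T$. The current responds promptly if $\sigma\tau_c\ll1$, and we have $\sigma\tau_c\lesssim9c_\sigma^2g_X^2\lesssim0.03$. The response is linear if the momentum gained between collisions is small compared with the thermal momentum,
\begin{equation}
 \frac{g_XE_0\tau_c}{3T}\lesssim\epsilon_E\equiv25\,c_\sigma g_X\kappa^2\sqrt{\delta_F}\,.
\end{equation}
The current is odd in $\vec E$, so the correction is of order $\epsilon_E^2$. It is at the percent level or below except at point B. There it may reach $25\%$, which would shift the required $\Grh$ by a factor of a few.

Pair creation resumes once the leptons are light, at the rate $3(g_XE_0)^2/(4\pi^3)$ per volume for the six charged Weyl fermions. The resulting current is about $2g_X\tau_c$ times this rate. Its ratio to the Ohmic current is at most $3.7\,g_X\kappa^2\sqrt{\delta_F}<10^{-3}$.

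\paragraph{Baryon inhomogeneity.}
The anomalous source fluctuates in space, as it does for hypermagnetic fields~\cite{KUY}. The local charge is proportional to $\delta\vec X\cdot\vec B_0$, where $\delta X_k=\beta_kX_k$ and $\beta_k=\gamma_k\tau_E-k^2\ell^2$. By Wick's theorem, the baryon density contrast has the long-wavelength power spectrum
\begin{equation}
 P_0=\frac{2}{(h_0\overline\beta)^2}\int\frac{d^3k}{(2\pi)^3}\,k^2\beta_k^2X_k^4\,.
\end{equation}
We model diffusion over a length $d\gg1/\overline k$ by multiplying each Fourier mode of the contrast by $e^{-q^2d^2/2}$. The remaining variance is $\epsilon_B^2\simeq P_0/(8\pi^{3/2}d^3)$. To evaluate it, we replace the normalized weights $z^8K_0K_1$ and $z^{11}K_1^2$ of the two terms in $\overline\beta$ by their normalized large-$z$ forms, $z^7e^{-2z}$ and $z^{10}e^{-2z}$. This gives
\begin{equation}
 \epsilon_B^2(d)\simeq\frac{0.94\,\Delta_E^2-0.43\,\Delta_E\DO+0.10\,\DO^2}{\Delta^2\,(\overline k\,d)^3}\,.
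 \label{eq:inhom}
\end{equation}

Reference~\cite{KUW} appeals to smoothing by neutron diffusion. The corresponding bound is $\epsilon_B^2<0.016$ on the comoving scale $d_n\simeq2.5\times10^{-3}$~pc~\cite{Inomata}. All five points pass it, with $\epsilon_B^2(d_n)\lesssim10^{-3}$.

Protons diffuse less. Reference~\cite{Bearable} finds that deuterium excludes contrasts above about $25\%$ on scales larger than the comoving Hubble length at $T\simeq3$~TeV. We identify this length with the smoothing scale $d_p$, so that $\overline k\,d_p=5\Trh/(3\xi\cdot3~{\rm TeV})$. The result is the last row of Table~\ref{tab:points}. Points A and B fall slightly below the limit, C exceeds it by a factor of two, and D and E are disfavored. The estimate scales as $d_p^{-3/2}$ and depends on the smoothing model, so it does not locate the boundary sharply.

\section{Discussion}
\label{sec:discussion}

We have computed the baryon asymmetry from helical \UX\ fields without discarding the inflationary electric field. The helicity first grows, by the fraction $3\Hi\tau_E$, and then decays slowly through Ohmic diffusion. For a prescribed conductivity in the linear theory, Eqs.~\eqref{eq:Delta} and~\eqref{eq:R} give the balance with a rigorous error bound. The sphalerons record a net gain if $\Trh<T_*$ and a net loss otherwise.

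The opposite-sign relation of Ref.~\cite{KUW} therefore holds only for $\Trh>T_*$. Below this temperature, one helical field yields both the observed baryon asymmetry and a positive lepton asymmetry up to about $10^7$ times larger, with no second source of baryons. The hierarchy between them reflects the shortness of the screening time compared with the Hubble time.

The result depends on the order of events at the end of inflation. Assumption (ii) of Sec.~\ref{sec:initial} requires the lepton masses to disappear, and the heating to begin, within a time shorter than $\tau_E$. At our benchmark points $1/\tau_E\lesssim0.2$~GeV, far below $\Trh$, so a single heavy field could plausibly trigger both. We have not constructed such a model. If the lepton-number-violating masses of Ref.~\cite{WHK} outlast the discharge, the helicity gain need not be transferred to $B-L$. If the leptons become light long before a plasma forms, pair creation does the screening and $\kappa$ must be recomputed. Continued rolling of the inflaton in the same direction only increases the gain: it replaces $k^2$ by $k^2-k|g_{\phi XX}\phi'|$ in Eq.~\eqref{eq:f}.

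Three quantitative issues remain. First, $c_\sigma$ is uncertain by a factor of several, and further light charged fields would increase it. To a first approximation, this changes the size of the yield in Eq.~\eqref{eq:yield}, and it affects $T_*$ only through the one-fifth power in Eq.~\eqref{eq:kappa0}. Second, we share with Refs.~\cite{WHK,KUW} the assumption that the helicity converts fully into leptons at the symmetry breaking. A lower efficiency would reduce the final lepton asymmetry and leave $\eta_B$ unchanged. Third, Eq.~\eqref{eq:inhom} indicates that baryon inhomogeneities on the new branch are near or above the present sensitivity of deuterium. A nucleosynthesis calculation with this spectrum is needed to decide how much of the branch survives, and it would provide a test of the scenario that is independent of helium.

\end{document}
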